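\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Gauge Invariant $n$-Vertices for Higher Spin Fields\\ in Constant Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The end-point overlap vertices of the two-particle oscillator are evaluated for any number of legs and shown to violate gauge invariance from spin 2 on. They are replaced by a complete set of consistent vertices. In (anti-)de Sitter space of dimension $D\geq4$, every local vertex of order $n\geq4$ between massless, partially massless or massive symmetric fields is a polynomial in gauge invariant tensors, apart from Chern--Simons forms in $D=2n-1$. For massless fields these vertices are gauge invariant to all orders, and they correspond one to one with the flat ones.
\end{abstract}

\section{Introduction}
In the 1970's Casalbuoni, Dominici and Longhi obtained cubic couplings of massless states by joining two-particle oscillators end to end \cite{CDL}. Bengtsson \cite{B} extended this to an algorithm for candidate vertices of any order and any spins. He left open whether they are gauge invariant, and proposed the spin 3 vertex of \cite{BBvD} as a test.

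Cubic vertices are now well understood \cite{cubic,JT1}. At order $n\geq4$, Joung and Taronna \cite{JT} solved the gauge invariance condition in flat and (A)dS space, in a framework where locality is not built in. Fredenhagen, Kr\"uger and Mkrtchyan \cite{FKM} expressed the flat solutions through curvatures, allowing division by Mandelstam variables. They also suggested a set of local building blocks and drew from it a conditional bound on the number of derivatives. Local results include four photons or gravitons in flat space \cite{Ch}, four-point contact amplitudes in AdS$_4$ \cite{NP}, and quartic light-front vertices in four dimensions \cite{Se}. Vasiliev \cite{V} developed a cohomology for (A)dS vertices made of connection and curvature forms, and saw that genuine Chern--Simons terms are exceptional in it. Gluing of double lines has recently reappeared in \cite{CJOT}.

Here I carry out the proposed test, which the overlap fails, and then determine all local (A)dS vertices with $n\geq4$. This is the main result, given in section \ref{higher}. It needs no ansatz and no bound on spins or derivatives. Section \ref{flat} shows that, for massless fields, no vertex is gained or lost in the flat limit. The outcome is an algorithm that produces every consistent $n$-vertex, at any value of the cosmological constant.

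The vertices in question are the independent ones, those that can start a deformation of the free theory. For the continuation of non-abelian cubic couplings I obtain a criterion, but no construction.

\section{Constraints}\label{constraints}
Space-time has dimension $D\geq4$ and constant curvature $\Lambda$. We work over $\mathbb C$. The isometry algebra is $\mathfrak g=so(D)\oplus T$, with $T$ the vector representation, and $\mathfrak g=so(D+1)$ when $\Lambda\neq0$. The legs of a vertex are taken to be distinct. Identical fields, with or without colour, are covered by projecting on permutation invariants.

At level $s$, the oscillator constraints $p^2$, $\alpha\cdot p$ and $\alpha\cdot\alpha$ become
\begin{equation}\label{fierz}
(\Box-\mu)\phi=0,\qquad\nabla\cdot\phi=0,\qquad\phi'=0 .
\end{equation}
Let $\Phi$ be the span of the components of $\phi,\nabla\phi,\nabla\nabla\phi,\dots$ at a point, modulo (\ref{fierz}) and its derivatives. It is a $\mathfrak g$-module, with $T$ acting as $\nabla$, and it is filtered by the number of derivatives.

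The \emph{symbol} of an expression is its highest derivative part, written with a momentum $p$ for each derivative and a source $J$ for each index. The symbols of $\Phi$ form the part $S_s$ of degree $s$ in $J$ of
\begin{equation}
S=\mathbb C[p,J]/(p^2,\;p\cdot J,\;J^2).
\end{equation}
To see that curvature adds no relations, note that the three quadrics cut out a set of dimension $2D-3$, so they form a regular sequence. The divergence intertwines the wave operators on traceless tensors of ranks $s$ and $s-1$. This gives a complex whose symbol is the Koszul complex of $(p^2,p\cdot J)$ on $\mathbb C[p,J]/(J^2)$, and the latter is exact.

\paragraph{Case I. Scalars and massive fields}
There is no gauge symmetry.

\paragraph{Case II. Massless fields}
Here $\delta\phi=\nabla\epsilon$. The parameter has rank $t=s-1$ and obeys equations of the form (\ref{fierz}).

\paragraph{Case III. Partially massless fields}
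For $\Lambda\neq0$ and special $\mu$ there is a symmetry $\delta\phi=\nabla^{s-t}\epsilon+\dots$, with a parameter of the same kind and of rank $0\leq t<s-1$.

\medskip
Let $\Xi$ be the module built from $\epsilon$ as $\Phi$ is from $\phi$, with $\Xi=0$ in case I. The gauge variation is a $\mathfrak g$-map $\gamma$. Define $W$ and $K$ by the exact sequence
\begin{equation}\label{four}
0\to W\to\Phi\xrightarrow{\ \gamma\ }\Xi\to K\to0 .
\end{equation}
In case I, $W=\Phi$ and $K=0$. In the other cases both modules are known \cite{BB,SV,AG}, and I recall what is needed.

The symbol of $\gamma$ is $(p\cdot\partial_J)^{s-t}$. Decompose $S$ under the $sl(2)$ that mixes $p$ and $J$. The cokernel of the symbol has bounded degree, so $K$ is finite dimensional. Its dual is the space of Killing tensors. For $\Lambda\neq0$ it is the traceless $so(D+1)$ tensor with rows $(s-1,t)$. The kernel of the symbol is spanned by the monomials that contain $t+1$ factors of
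\begin{equation}
F=p\wedge J .
\end{equation}

For $\Lambda\neq0$ we use the hyperboloid $X^2=1$ in $D+1$ dimensions \cite{AG}. A gauge field is a function $\phi(X,U)$, homogeneous of degree $t-1$ in $X$, with $X\cdot\partial_U\phi=0$ and $\delta\phi=(U\cdot\partial_X)^{s-t}\epsilon$. We read $p$ as $\partial_X$ and $J$ as $\partial_U$. By homogeneity and tangency, the symbol of an ambient operator is found by taking $p$ and $J$ orthogonal to $X$.

A monomial with $t+1$ factors $F$ annihilates $\delta\phi$, so every element in the kernel of the symbol comes from $W$. Hence $W$ consists of the Weyl tensor, with symbol $F^{t+1}J^{s-t-1}$, and its derivatives. In case II the tensor $F^s\phi$ is invariant also off shell.

\paragraph{Vertices}
For a $\mathfrak g$-module $M$ made of Lorentz tensors, let $H_j(M)$ be the homology of $(\wedge^jT\otimes M)^{SO(D)}$ under the divergence. The chains can also be viewed as invariant $(D-j)$-forms. Thus $H_0(\Phi_1\otimes\dots\otimes\Phi_n)$ consists of the on-shell local $n$-linear Lagrangians, of either parity, modulo divergences. The space ${\cal V}_\Lambda$ of \emph{vertices} is the common kernel of the maps induced on it by $\gamma_1,\dots,\gamma_n$. This is the transverse-traceless Noether condition of \cite{JT,FKM}, with polynomial dependence on the derivatives.

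\section{The overlap vertices}
Take $\Lambda=0$. In \cite{B}, leg $i$ stretches from $x_i$ to $x_{i+1}$, with relative coordinate $\xi_i=\frac12(x_i-x_{i+1})$. The generating function is
\[
\int\prod_i d^Dx_i\,\exp\sum_i\Big[-\tfrac i2p_i\cdot(x_i+x_{i+1})+\kappa^{-2}\big(-\tfrac12\xi_i^2-J_i^2+2J_i\cdot\xi_i\big)\Big].
\]
The overall translation gives $\sum p_i=0$. The phase then equals $i\sum_j\xi_j\cdot k_j$ with $k_j=\sum_i{\rm sgn}(i-j)p_i$. The remaining Gaussian lives on $\sum\xi_i=0$ and has covariance $\kappa^2(\delta_{ij}-1/n)$. Up to normalisation the result is $\exp\Delta_n$, where
\begin{equation}
\Delta_n=\frac1{\kappa^2}\Big[\sum_iJ_i^2-\frac2n\Big(\sum_iJ_i\Big)^2\Big]+2i\sum_iJ_i\cdot Q_i-\frac{\kappa^2}2\sum_iQ_i^2
\end{equation}
and $Q_i=k_i-\frac1n\sum_jk_j=\sum_{m=1}^{n-1}(1-2m/n)p_{i+m}$. For $n=3$ this is the exponent of \cite{B}.

Now let $n=3$, and put $y_1=J_1\cdot p_2$, $z_1=J_2\cdot J_3$, $u_1=y_1z_1$ and cyclically. On shell, $\Delta_3$ is a combination of $\sum y_i$ and $\sum z_i$. The term with three spins $s$ and $s$ derivatives is therefore proportional to
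\begin{equation}
v_s=\sum_{k_1+k_2+k_3=s}\frac{u_1^{k_1}u_2^{k_2}u_3^{k_3}}{(k_1!\,k_2!\,k_3!)^2}.
\end{equation}
Its variation on leg 1 is $y_2y_3(\partial_{u_2}-\partial_{u_3})v_s$. At $y_1=z_3=0$ this equals
\begin{equation}
\frac{1-s}{s!\,(s-1)!}\;y_2y_3u_2^{s-1}.
\end{equation}
Such configurations exist with $y_2y_3z_2\neq0$ already in $D=4$, since the Gram determinant of $p_1,p_2,J_1,J_2,J_3$ is proportional to $y_1y_2y_3(u_1+u_2+u_3)$.

So the Yang--Mills vertex passes, and every $s\geq2$ fails. For spin 3 the monomials $u_1^3,\ u_1^2u_2,\ u_1u_2u_3$ have coefficients $1:9:36$. The vertex of \cite{BBvD} is $(u_1+u_2+u_3)^3$ on shell \cite{cubic}, with coefficients $1:3:6$. Higher vertices do not enter the first order condition and cannot repair this.

\section{Higher order interactions}\label{higher}
We turn to the general solution. Two standard facts about a complete intersection will be used \cite{E}. If $D$ homogeneous functions on it have a zero set of codimension $D-\delta$, their Koszul homology vanishes above degree $\delta$. Also, regular functions on it extend uniquely across closed subsets of codimension at least two.

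\paragraph{A vanishing result}
\emph{For any $\Lambda$, any finite dimensional module $L$, and any $m\geq1$ modules $M_i$ of type $\Phi$ or $\Xi$,}
\begin{equation}\label{van}
H_j(L\otimes M_1\otimes\dots\otimes M_m)=0\qquad\text{for }j>\max(0,3-m).
\end{equation}

Filter by derivatives, placing $L$ in degree zero. The symbol of the divergence is the Koszul differential of $P=\sum p_i$ on $L\otimes S^{\otimes m}$. Fixing spins and taking Lorentz invariants are exact operations. It therefore suffices to bound the dimension of the set $P=0$, whose expected value is $m(2D-3)-D$.

Suppose exactly $k$ momenta are non-zero. The sources then contribute $m(D-2)+m-k$ dimensions. The momenta contribute $0$ for $k=0$ and $D-1$ for $k=2$, while $k=1$ is impossible. For $k\geq3$ they contribute at most $k(D-1)-D$. Indeed $P$ is a submersion unless all the momenta are parallel, and parallel ones contribute only $D+k-3$. The excess over the expected dimension is thus at most
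\[
D-m(D-2),\qquad1-(m-2)(D-2),\qquad-(m-k)(D-2)
\]
for $k=0$, $k=2$ and $k\geq3$ respectively. As $k\leq m$ and $D\geq4$, this is at most $2$ for $m=1$, at most $1$ for $m=2$, and at most $0$ for $m\geq3$. This proves (\ref{van}).

\paragraph{The exact sequence}
Let $n\geq4$. From now on write $W=\bigotimes W_i$ and $K=\bigotimes K_i$. Consider the complexes
\[
A=\bigotimes_i\,[\Phi_i\to\Xi_i],\qquad\tilde A=\bigotimes_i\,[\Phi_i\to\Xi_i\to K_i],
\]
where $\Phi_i,\Xi_i,K_i$ have ghost numbers $0,1,2$. Combine their differentials with the divergence. Denote by ${\bf H}^q$ the total cohomology in degree $q=(\text{ghost number})-j$.

By (\ref{van}), only $j=0$ contributes to ${\bf H}^q(A)$. Hence ${\bf H}^0(A)={\cal V}_\Lambda$ and ${\bf H}^{-1}(A)=0$. By (\ref{four}), $\tilde A$ is a resolution of $W$. Hence ${\bf H}^0(\tilde A)=H_0(W)$ and ${\bf H}^1(\tilde A)=0$.

Let $B_l\subset\tilde A$ be the subcomplex of terms with at least $l$ factors $K_i$. Then $A=\tilde A/B_1$, and $B_n$ is $K$ placed in ghost number $2n$. For $1\leq l<n$, a term of $B_l/B_{l+1}$ has ghost number at least $2l$ and contains $n-l$ modules of type $\Phi$ or $\Xi$. By (\ref{van}),
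\begin{equation}\label{range}
{\bf H}^q(B_l/B_{l+1})=0\qquad\text{for }q<\min(2l,\;l+n-3).
\end{equation}
Since $n\geq4$, this covers all $q\leq1$. It follows that ${\bf H}^q(B_1)={\bf H}^q(B_n)=H_{2n-q}(K)$ for $q\leq1$. The long exact sequence of $B_1\to\tilde A\to A$ now reads
\begin{equation}\label{main}
0\to H_{2n}(K)\to H_0(W)\to{\cal V}_\Lambda\to H_{2n-1}(K)\to0 .
\end{equation}

When $\Lambda\neq0$, the chains of $K$ are the $SO(D+1)$-invariant $K$-valued forms on the $D$-sphere. Averaging over the compact group identifies their cohomology with that of the sphere times the space of invariants $K^{\mathfrak g}$. So $H_j(K)=K^{\mathfrak g}$ for $j=0$ and $j=D$, and it vanishes otherwise.

The exceptional classes are identified by the usual descent argument \cite{BH}. Lift the identity $\iota_i\in K_i^*\otimes K_i$ to a Lorentz invariant $\epsilon_i\in K_i^*\otimes\Xi_i$. As $d\iota_i=0$, the form $d\epsilon_i$ is the gauge variation of a one-form $\omega_i$, and $R_i=d\omega_i$ has coefficients in $W_i$. With suitable signs, the total differential $Q$ obeys $Q(\epsilon_i+\omega_i)=\iota_i-R_i$. For $I\in K^{\mathfrak g}$ we get the telescoping sum
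\[
Q\sum_kI(R_1,\dots,R_{k-1},\epsilon_k+\omega_k,\iota_{k+1},\dots,\iota_n)=I(\iota_1,\dots,\iota_n)-I(R_1,\dots,R_n).
\]
For $D=2n$ this says that the first map in (\ref{main}) sends $I$ to $I(R_1,\dots,R_n)$. For $D=2n-1$ that form vanishes. Setting $\iota_i=0$ in the sum then shows that the last map sends $I(R_1,\dots,R_{n-1},\omega_n)$ to $I$. We have proved the following.

\paragraph{Theorem 1}
\emph{Let $\Lambda\neq0$, $D\geq4$ and $n\geq4$, with legs of any spins from cases I--III.}
\begin{enumerate}
\item[(a)] \emph{If $D\neq2n-1$, every vertex is a polynomial in Weyl tensors, fields of case I, and their derivatives.}
\item[(b)] \emph{If $D=2n-1$, every vertex is uniquely the sum of such a vertex and a Chern--Simons form $I(R_1,\dots,R_{n-1},\omega_n)$, where $I$ is an $so(D+1)$ invariant in the product of the Killing modules.}
\item[(c)] \emph{A polynomial as in (a) is a trivial vertex exactly when it is, on shell, the divergence of a gauge invariant current, plus a form $I(R_1,\dots,R_n)$ if $D=2n$.}
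\end{enumerate}

For $n=3$ the bound (\ref{range}) allows $q=1$ at $l=1$. This is where Noether couplings enter, and why the cubic order is different.

\paragraph{Obstructions}
For Fronsdal fields nothing has been lost by gauge fixing. Restriction to (\ref{fierz}) maps the linear BRST--antifield complex onto $[\Phi\to\Xi]$. This is an isomorphism in cohomology, for three reasons: the antifields resolve the field equations, every power series solution can be gauged to the form (\ref{fierz}), and the residual parameters are those of $\Xi$. So ${\bf H}^q(A)$ is the invariant $n$-linear local BRST cohomology. It describes deformations modulo field redefinitions for $q=0$, and it contains the obstructions to the Noether procedure for $q=1$ \cite{BH}.

Let $\Lambda\neq0$ and $D\neq2n-2$. Then ${\bf H}^2(B_n)=0$, and (\ref{range}) gives ${\bf H}^2(B_2)=0$. Both maps in
\[
{\bf H}^1(A)\to{\bf H}^2(B_1)\to{\bf H}^2(B_1/B_2)
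\]
are therefore injective. Their composition replaces the gauge parameter by a Killing tensor. Consequently, \emph{the variation left at order $n\geq4$ by the lower vertices can be cancelled by a local $n$-vertex if and only if, for Killing parameters, it is an on-shell divergence.}

\section{The flat limit}\label{flat}
All legs are now massless, scalars included, and $n\geq4$. Theorem 1 does not yet tell us how many derivatives a vertex really has, since a Weyl polynomial may lose some by partial integration. We first find the possible symbols, and then show that they all occur.

For $\Lambda=0$ eliminate $p_n$, put $r=2n-1$, and define
\begin{equation}
\Omega=p_1\wedge\dots\wedge p_{n-1}\wedge J_1\wedge\dots\wedge J_n,\qquad{\cal L}=\Omega\cdot\Omega .
\end{equation}
Thus $\cal L$ is the Gram determinant of these $r$ vectors, the Lovelock-type block of \cite{FKM}. For $D=r$ let $\cal C$ be their determinant, so that ${\cal L}={\cal C}^2$. These objects are invariant under $J_i\to J_i+\lambda_ip_i$. The \emph{excess} $e$ of a homogeneous vertex is its number of derivatives minus $\sum s_i$. So $p$, $F$ and $\Omega$ have excess $1$, $0$ and $-1$.

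\paragraph{Flat symbols}
\emph{A flat vertex with $e\geq0$ is a polynomial in the $p_i$ and $F_i$. Those with $e<0$ are}
\begin{equation}\label{low}
{\cal L}^kf\quad(D\geq2n,\ e=-2k),\qquad{\cal C}^kf\quad(D=2n-1,\ e=-k),
\end{equation}
\emph{where $f$ is a polynomial in traces of products of the $F_i$. There are none with $e<0$ for $D\leq2n-2$.}

For $D<r$ this follows from (\ref{main}), since $\wedge^rT=0$. Let $D\geq r$, and consider first a parity even vertex $V$. Collect the $r$ vectors in a $D\times r$ matrix $M$. Then $V$ is a polynomial in $g=M^TM$, an arbitrary quadratic form on $\mathbb C^r$, and the on-shell conditions are linear in $g$. We use an auxiliary variety, modelled on Hochster's generic resolutions \cite{H}, to trade the gauge group for a reductive one.

Let $Y=(Y_1,\dots,Y_n)$ be $n$ pairs of vectors in $\mathbb C^r$. Let $\cal X$ be the scheme of all $(g,Y)$ obeying the $3n$ equations $Y_i^TgY_i=0$. The group $\Gamma=SL(r)\times SL(2)^n$ acts on it. The signed maximal minors of $Y$ form $n$ doublets $\zeta_i$, with $\sum Y_i\zeta_i=0$.

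Define the constant matrix $Y^0$ by $MY_i^0=(p_i,J_i)$. It has all $\zeta_i=(1,0)$. The set where all $\zeta_i\neq0$ is the orbit of $Y^0$: first use $SL(2)^n$ to reach $\zeta_i=(1,0)$, and then use $SL(r)$. The stabiliser of $Y^0$ acts on $g$ by precisely the gauge transformations. Hence $V$ extends to a $\Gamma$-invariant regular function on the part of $\cal X$ where all $\zeta_i\neq0$.

We need the codimension of the remainder, counted in the space of all $(g,Y)$. Forms of corank $c$ have codimension $c(c+1)/2$. A form imposes three conditions on a pair if its rank is at least 3, and two if its rank is 1 or 2. It follows that $m$ pairs in a $d$-dimensional space with a variable form are subject to $3m$ conditions, provided
\begin{equation}\label{cond}
\tfrac12(d-1)(d-2)\geq m,\qquad\tfrac12d(d+1)\geq3m .
\end{equation}
The forms $g$ of rank at most 2 have codimension $(2n-3)(n-1)\geq3n+2$ and can be discarded. In particular $\cal X$ is a complete intersection of codimension $3n$. If, say, $\zeta_1=0$, there are two possibilities.
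\begin{itemize}
\item All $\zeta_i$ vanish, so all $2n$ vectors lie in a hyperplane. The hyperplane has $2n-2$ parameters, and (\ref{cond}) holds for $(d,m)=(2n-2,n)$. The codimension is at least $2n+3n-(2n-2)=3n+2$.
\item Some $\zeta_i\neq0$, so $Y_2,\dots,Y_n$ lie in a subspace of codimension two. The subspace has $4n-6$ parameters, and (\ref{cond}) holds for $(d,m)=(2n-3,n-1)$. Including the three conditions on $Y_1$, the codimension is at least $(4n-4)+3(n-1)+3-(4n-6)=3n+2$.
\end{itemize}
So $V$ extends to all of $\cal X$. As $\Gamma$ is reductive, it is the restriction of an invariant polynomial $\tilde V(g,Y)$.

By the first fundamental theorem for $SL(r)$ \cite{W}, $\tilde V(M^TM,Y)$ is a polynomial in $w=MY$, in $\zeta$, and in the maximal minors $\Omega$ of $M$. A product $\Omega\zeta$ is a minor of $w$, so we may assume that no term contains both. Now average over $SL(2)^n$. The invariants of $w_i$ and $\zeta_i$ are generated by $w_i\zeta_i$ and the $2\times2$ minors of $w_i$. At $Y=Y^0$ these are $p_i$ and $F_i$. Thus $V$ is a polynomial in $(p,F)$ if $e\geq0$, and in $(F,\Omega)$ if $e<0$. The same argument shows that $\Omega p_i$ is a polynomial in the $F$'s.

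For $e<0$ our representative vanishes whenever $M$ has rank less than $r$. Every singular $g$ arises from such an $M$, so the representative is divisible by ${\cal L}=\det g$. The quotient is a vertex of excess $e+2$. Parity makes $e$ even, so repeating the argument leads to an $O(D)$-invariant polynomial in the $F_i$ alone, that is, a polynomial in traces.

Parity odd vertices with $D\geq r$ exist only for $D=r$. There the on-shell invariants are free over the even ones, with basis $1,{\cal C}$. An odd vertex is therefore $\cal C$ times an even vertex. If the latter has positive excess, $\cal C$ is absorbed using $\Omega p_i$. This completes the proof.

\paragraph{Lifting to $\Lambda\neq0$}
Polynomials in $p_i$ and $F_i$ lift by reading them as ambient operators. For (\ref{low}) we use an idea of \cite{MM,V}: a flat total derivative can become a non-trivial vertex of lower order. Partial integration works as in \cite{JT1}. The ambient divergence of a vector homogeneous of degree $-D$ is a divergence on the hyperboloid.

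Let $D\geq2n$. Without momentum conservation, $F_1\wedge\dots\wedge F_n=\pm P\wedge\Omega$. Consider the Weyl polynomial
\begin{equation}\label{liftL}
(X^2)^\nu\big[(F_1\wedge\dots\wedge F_n)^2\big]^kf,\qquad2\nu=2n-D-1 .
\end{equation}
Each $F_i^{s_i}\phi_i$ has degree $-2$, so the whole has degree $-D-1$. We may therefore move all the total derivatives $P$ onto $(X^2)^\nu$. The operator $(\partial_X\wedge\Omega)^2$ is $\cal L$ times the Laplacian in the $d=D+2-2n$ directions orthogonal to $\Omega$. For the symbol, $X$ lies in these directions. That Laplacian sends $|X|^a$ to $a(a+d-2)|X|^{a-2}$, and $2\nu=1-d$. Hence (\ref{liftL}) is equivalent to a vertex with symbol
\begin{equation}
\prod_{j=0}^{k-1}(2j+1)(D-2n+1+2j)\;{\cal L}^kf .
\end{equation}
The coefficient is non-zero.

Let $D=2n-1$. The ambient dual $b=*\Omega$ is now a vector. Take
\begin{equation}\label{liftC}
hf,\qquad h=(b\cdot\partial_X)^k\log X^2 ,
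\end{equation}
where the explicit $\partial_X$ acts only on the logarithm. Applied to the fields, this again has degree $-D-1$. A gauge variation changes $b^A$ by $\beta^{AB}P_B$, with $\beta$ antisymmetric and independent of $X$. After partial integration, the variation of (\ref{liftC}) is proportional to
\[
\beta^{AB}\partial_A\partial_B(b\cdot\partial_X)^{k-1}\log X^2=0 .
\]
For the symbol, $b=\pm{\cal C}X$, which gives $\pm2(k-1)!\,{\cal C}^kf$. No field equation was used in any of these lifts.

Conversely, (\ref{van}) says that the symbol complex for $n$ legs has homology only at $j=0$. So the associated graded space of $H_0(\bigotimes\Phi_i)$ is the flat $H_0$, and the same holds with one $\Phi_i$ replaced by $\Xi_i$. The symbol of a non-zero vertex, written with as few derivatives as possible, is thus a non-zero flat vertex. Subtracting its lift lowers the number of derivatives, and induction gives the second result.

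\paragraph{Theorem 2}
\emph{Let the fields be massless, $D\geq4$, $n\geq4$ and $\Lambda\neq0$. For every $N$, the symbol is an isomorphism from the vertices with at most $N$ derivatives, modulo those with fewer, onto the flat vertices with $N$ derivatives. Every vertex has a representative that is invariant off shell, up to a divergence, under the free gauge transformations.}

\section{Vertex algorithm}
The results for massless fields can be put in the exponential form sought in \cite{B}. Introduce one source $\sigma_c$ for each open or closed chain,
\begin{equation}
c=p_i\cdot F_{i_1}\cdots F_{i_m}\cdot p_j\quad(m\geq0)\qquad\text{or}\qquad c={\rm tr}\,(F_{i_1}\cdots F_{i_m}),
\end{equation}
and set $\Delta=\sum_c\sigma_cc$. Differentiate $\exp\Delta$ with respect to the sources and put them to zero. The spin of leg $i$ is the number of factors $F_i$.

For $\Lambda\neq0$ and $D\neq2n-1$, with the chains read as ambient operators, this spans all parity even $n$-vertices. Parity odd ones contain in addition one contraction with the Levi-Civita tensor of the hyperboloid. For $D=2n-1$ one adds (\ref{liftC}). For $\Lambda=0$ one adds a source for $\cal L$, or for $\cal C$ when $D=2n-1$.

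By Theorem 2, any sum of these vertices, of any orders $n\geq4$, can be added to the Fronsdal action. The result is gauge invariant to all orders in the couplings, with no correction to the transformations. Moreover, for every $\Lambda$, a non-trivial vertex has
\begin{equation}
N\geq\sum_is_i-\begin{cases}0,&D\leq2n-2,\\ s_{\min},&D=2n-1,\\ 2\lfloor s_{\min}/2\rfloor,&D\geq2n.\end{cases}
\end{equation}
The last line is the bound anticipated for flat space in \cite{FKM}.

As a check, take four distinct spin 2 fields in $D=7$. Theorem 1 counts the invariants of four adjoints of $so(8)$. There are seven: three single traces, three double traces and the Pfaffian. Equation (\ref{low}) also gives seven structures, namely $\cal C$ times the six trace structures of $F_1,\dots,F_4$, together with ${\cal C}^2$.

All these interactions are abelian. A deformation of the gauge transformations of Fronsdal fields must therefore begin at cubic order, and section \ref{higher} gives the test for its continuation in (A)dS. Whether some mechanical model selects couplings that pass this test remains open.

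\end{document}
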